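\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand\pa{\partial}
\newcommand\eps{\varepsilon}
\newcommand\wt{\widetilde}
\newcommand\bbA{\mathbb A}
\newcommand\bbB{\mathbb B}
\newcommand\bbD{\mathbb D}
\newcommand\bbP{\mathbb P}
\newcommand\bbR{\mathbb R}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cK{\mathcal K}
\newcommand\sS{\mathsf S}
\newcommand\sT{\mathsf T}
\newcommand\fD{\operatorname{\phi-hc}}
\newcommand\Str{\operatorname{Str}}
\newcommand\Ch{\operatorname{Ch}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Diff{\operatorname{Diff}}
\newcommand\sv{\operatorname{sv}}
\newcommand\AS{\operatorname{AS}}
\newcommand\cst{\frac1{(2\pi i)^{\lfloor\frac{h+1}2\rfloor}}}

\title[Families index for cusps without a heat calculus]{The families index theorem for fibered hyperbolic cusps without a heat calculus}
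\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Albin and Rochon used Vaillant's heat calculus to compute the Chern character of the index bundle of a family of Dirac-type operators on manifolds with fibered hyperbolic cusps. We give a short proof of their three formulas, including the one that holds at the level of forms. It uses an a priori estimate, the resolvent identity and a single Getzler rescaling, and it assumes no index theorem for manifolds with boundary and no adiabatic limit formula. We also show that a property of the Levi-Civita connection on which the original proof relies has to be counted among the hypotheses.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A fibered hyperbolic cusp is an end whose cross-section is a bundle with exponentially shrinking fibers over a base of fixed size. Such ends occur in locally symmetric spaces of $\mathbb Q$-rank one, whose index theory is due to M\"uller \cite{Muller}. Vaillant \cite{Vaillant} proved an index theorem for general ends of this shape. Albin and Rochon \cite{AR} extended it to families, allowing Fredholm perturbations in the manner of Melrose and Piazza \cite{MP}. Their proof rests on most of Vaillant's thesis. The resolvent is built from the calculus of Mazzeo and Melrose \cite{MM}, the heat kernel is built on a space with three blown-up faces by means of a composition theorem, and the coefficient bundle is rescaled at two of these faces.

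The closest simplification that we know is that of Leichtnam, Mazzeo and Piazza \cite{LMP}, combined with Moroianu \cite{Moroianu}. It concerns a single operator with invertible vertical family. It uses the Atiyah--Patodi--Singer theorem, the adiabatic calculus of \cite{MR} and the adiabatic limit formula of Bismut and Cheeger \cite{BC}. For families this route would need the adiabatic limit of eta forms \cite{Liu,LZ}, which is itself a substantial theorem. Other approaches to a single operator on related ends are found in \cite{BBC,HW}, while the families theorem for wedge metrics in \cite{AGR} again goes through a heat calculus.

The proof given here is direct, and two observations keep it short. The first is to take the resolvent of the superconnection rather than of its curvature. The superconnection has only one singular term, so everything needed at fixed or large time follows from an a priori estimate for the Dirac operator. The second is that at small time one does not need a local index theorem that is uniform along the cusp. Two crude expansions with overlapping ranges suffice, because comparing them forces the uniform bounds.

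Several ingredients are borrowed. The overall scheme is Bismut's \cite{Bismut}, as in \cite{MP,AR}. Applying Getzler's rescaling \cite{Getzler} only to the base of a fibration is the method of \cite{BC,Dai}; see \cite{Liu} for towers of fibrations and \cite{Kahle} for superconnections of finite rank. Expansions of rescaled resolvents are in the spirit of \cite{BL,MaM}, and the large time argument is a variant of that of Berline and Vergne \cite[Chapter 9]{BGV}. Matching expansions is a standard device of singular perturbation theory, related to the singular asymptotics lemma of \cite{BS}.

\section*{Statement of results}

On a cusp of a hyperbolic surface the metric is $dr^2+x^2d\theta^2$, where $x=e^{-r}$. For the general case consider fibrations with compact fibers
\[
X - M\xrightarrow{\psi}B,\qquad Z-\pa M\xrightarrow{\phi}D,\qquad Y-D\to B,
\]
the last two composing to $\psi|_{\pa M}$. Let $n=\dim X$ be even and let $h=\dim Y$. Fix a collar $[0,1)_x\times\pa M$ compatible with $\psi$, put $r=-\log x$, and write $b,y,z$ for coordinates on $B,Y,Z$. The $\fD$ tangent bundle of $M$ is spanned near the boundary by $\pa_r,\pa_b,\pa_y,x^{-1}\pa_z$.

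A family $g$ of metrics on the fibers of $\psi$, with a connection for $\psi$, is a family of {\bf exact $\fD$ metrics} if it has the following two properties.
\begin{itemize}
\item[(E1)] For a metric $g_B$ on $B$, the metric $g_M=g+\psi^*g_B$ has the form $dr^2+\phi^*g_D+x^2k_0+x\wt g$ on the collar. Here $\phi^*g_D+k_0$ is a submersion metric on $\pa M$ and $\wt g$ is a smooth symmetric form on the $\fD$ tangent bundle.
\item[(E2)] The vertical Levi-Civita connection $\nabla^{M/B}$ is smooth up to $\pa M$, and along $\pa M$ it preserves the span of the $x^{-1}\pa_z$.
\end{itemize}
Both are in force throughout \cite{AR}, where (E2) is quoted as a consequence of (E1) \cite[Lemma 1.1]{AR}. It is not a consequence, and the formulas below are false without it; see \S\ref{sec:example}.

Let $E$ be a graded Clifford module with a Clifford connection, both smooth up to the boundary, and let $\eth$ be the family of Dirac-type operators. Write $c_0,\dots,c_h$ for Clifford multiplication at the boundary by $dr$ and by an orthonormal coframe of $Y$. The {\bf vertical family} is $\eth^V=x\eth|_{\pa M}$. If its kernels form a bundle $\cK\to D$, then compressing $\eth$ to $\cK$ defines a {\bf horizontal family} $\eth^H$ on $D\to B$.

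A {\bf large perturbation} is a family $A$ of odd self-adjoint smoothing operators on the fibers of $\phi$, anticommuting with $c_0,\dots,c_h$, such that $\eth^V+A$ is invertible. A {\bf small perturbation} is a family $Q$ of odd self-adjoint smoothing operators on the fibers of $D\to B$, acting on $\cK$ and anticommuting with $c_0$, such that $\eth^H+Q$ is invertible. These are the perturbations attached to spectral sections in \cite{AR}, and we use them as labels. Put
\[
\AS=\frac1{(2\pi i)^{n/2}}\int_{M/B}\widehat A(M/B)\Ch'(E).
\]

\begin{maintheorem}[Albin--Rochon \cite{AR}]
Let $g$ be a family of exact $\fD$ metrics.

{\rm (i)} If $A$ is a large perturbation, then in $H^{\mathrm{even}}(B)$
\[
\Ch(\Ind_A\eth)=\AS-\cst\int_{D/B}\widehat A(D/B)\,\widehat\eta_A(\eth^V).
\]

{\rm (ii)} If $\cK$ is a bundle and $Q$ is a small perturbation, then in $H^{\mathrm{even}}(B)$
\[
\Ch(\Ind_Q\eth)=\AS-\cst\int_{D/B}\widehat A(D/B)\,\widehat\eta(\eth^V)-\widehat\eta_Q(\eth^H).
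\]

{\rm (iii)} If $\cK$ is a bundle and $\eth^H$ is invertible, then as forms on $B$
\begin{multline*}
\Ch(\Ind\eth,\nabla^{\Ind})=\AS-\cst\int_{D/B}\widehat A(D/B)\,\widehat\eta^+(\eth^V)\\
-\widehat\eta(\eth^H)-\int_0^\infty d\Str\big(\dot\bbA_te^{-\bbA_t^2}\big)\,dt .
\end{multline*}
\end{maintheorem}

Here $\bbA_t$ is the rescaled Bismut superconnection, and $\nabla^{\Ind}$ is the compression of its degree one part to the kernel. As in \cite{AR}, the kernels are taken to form a bundle, if necessary after a compactly supported smoothing perturbation. The eta forms are defined in \S\ref{sec:eta}, where we see that $\widehat\eta^+-\widehat\eta$ is exact. In \cite{AR} the last $d$ stands outside the integral. We apply it first because the supertrace may contain a closed term that is not integrable at $t=0$.

Section 1 describes the superconnection near the cusps. Section 2 constructs its heat operator and compares it with a model on the cylinder $\bbR\times Y$. The small time limit is computed in Section 3, and the theorem is proved in Section 4.

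\section{The Bismut superconnection near the cusps}

\subsection{Review of the local theory}\label{sec:review}
We work locally over $B$, with $g_B$ Euclidean. Let $e_I$ be an orthonormal frame for $g_M$ made of $\psi$-vertical fields $e_\ell$ and the lifts $e_\alpha$ of the $\pa_{b^\alpha}$. Let $\omega_{IJ}=g_M(\nabla^Me_I,e_J)$ be its Levi-Civita connection forms, and put $m^\ell=c(e_\ell)$ and $m^\alpha=db^\alpha$. Repeated indices are summed and brackets are graded. Bismut's connection and superconnection are
\begin{equation}\label{Bismut}
\nabla=d+\omega'+\tfrac14\omega_{IJ}m^Im^J,\qquad \bbA=m^I\nabla_{e_I}.
\end{equation}
The twisting connection form $\omega'$ commutes with the Clifford action; let $\Omega'$ be its curvature. We use four classical facts.
\begin{itemize}
\item[(F1)] The Lichnerowicz formula \cite[Theorem 10.17]{BGV}:
\[
\bbA^2=-\nabla_{e_\ell}\nabla_{e_\ell}+\nabla_{\nabla^{M/B}_{e_\ell}e_\ell}+\tfrac14\mathrm{scal}+\tfrac12\Omega'(e_I,e_J)m^Im^J .
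\]
\item[(F2)] On vertical vectors $\xi,\xi'$ the curvature of $\frac14\omega_{IJ}m^Im^J$ equals
\[
\tfrac14\,g\big(\Omega^{M/B}(e_I,e_J)\xi,\xi'\big)m^Im^J,
\]
where $\Omega^{M/B}$ is the curvature of $\nabla^{M/B}$ \cite[Proposition 10.9]{BGV}.
\item[(F3)] Mehler's formula \cite[\S4.2]{BGV}: for a skew $l\times l$ matrix $\Omega$ of two-forms, the kernel of $\exp\sum_a(\pa_{w_a}+\frac14\Omega_{aa'}w_{a'})^2$ on the diagonal is $(4\pi)^{-l/2}\widehat A(\Omega)$. (It is constant because translations act by gauge transformations.)
\item[(F4)] Let $\bbB_\tau$ be the rescaled Bismut superconnection of a family of closed manifolds whose kernels form a bundle, possibly after a smoothing perturbation switched on at positive $\tau$. Write the Chern character of $d\tau\,\pa_\tau+\bbB_\tau$ in terms of $d\tau/\tau$. With all derivatives, it equals the local index form plus $O(\tau^{1/2})$ as $\tau\to0$, and the Chern character of the kernel plus $O(\tau^{-1/2})$ as $\tau\to\infty$. See \cite[Chapters 9, 10]{BGV}, and \cite{BC,MP} for odd-dimensional fibers and perturbations.
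\end{itemize}

\subsection{Asymptotics of the connection}
Let $\pi$ be the projection of the collar onto $D^+=[0,1)\times D$. A {\bf $b$-vector field} is a combination of $\pa_r=-x\pa_x$, $\pa_b$, $\pa_y$, $\pa_z$ with coefficients smooth up to $x=0$. We write $\Diff^1_b$ for the first order operators generated by those tangent to $X$, with forms on $B$ as coefficients.

By (E1), the orthogonal complement of $TZ$ is a connection for $\pi$ that lifts $b$-vector fields to $b$-vector fields. In this splitting $g_M=G+x^2k$, where $G$ and $k$ are smooth and equal $G_0=dr^2+g_D$ and $k_0$ at $x=0$. There the lift of $\pa_r$ is $\pa_r+W$, with $W$ tangent to $Z$, and the other lifts define our connection for $\phi$. Let $g_0$ be the metric obtained by freezing $G$, $k$ and the lifts at $x=0$.

For lifts $P,P'$ and for $v$ tangent to $Z$, the Koszul formula gives
\[
2g_M(\nabla^M_PP',x^{-1}v)=-x^{-1}(vG)(P,P')+x\,k([P,P'],v).
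\]
By (E2) the left side vanishes at $x=0$ when $P'$ is $\psi$-vertical. Since $\psi$ is a Riemannian submersion, $vG$ vanishes on pairs of $\psi$-horizontal vectors. Hence $vG=O(x^2)$. Truncating the Taylor series of the dual metric, we get $G=\bar G+O(x^2)$, where $\bar G$ is pulled back from a submersion metric for $D^+\to B$ (locally over $D$, on each component of $Z$).

We choose the frame accordingly. The fields $e_i=x^{-1}v_i$ are tangent to $Z$. The remaining ones are
\[
e_p=\bar e_p+x^2\sigma_{pq}\bar e_q,
\]
where $\bar e_p$ is the lift of an orthonormal frame for $\bar G$. The indices $p,q$ run over the $\alpha$ and over $a=0,\dots,h$, and $e_0=\pa_r+W$ at $x=0$. We obtain these frames from their boundary values by a fixed bundle isometry, and we identify $E$ on the collar with the pull-back of $E|_{\pa M}$ so that $c_i=c(e_i)$ and $c_a=c(e_a)$ do not depend on $x$.

\begin{lemma}\label{lem:conn}
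If $\bar\omega_{pq}$ are the connection forms of $\bar G$, then
\begin{equation}\label{omega}
\omega_{ip}=x\sS_{ip},\qquad \omega_{pq}=\bar\omega_{pq}+x^2\sT_{pq},
\end{equation}
where $\omega_{ij}$, $\sS$ and $\sT$ are smooth on $b$-vector fields. If $\sigma=0$, their values at $x=0$ are the same as for $g_0$. In general this remains true of $\omega_{ij}$, of $\sS_{ip}(v_j)$, and of $\sT_{pq}(v_i)-\frac12v_i(\sigma_{pq}-\sigma_{qp})$. Finally, the form $W^\flat=k_0(W,\cdot)$ is closed on each fiber $Z$.
\end{lemma}

\begin{proof}
With $C_{IJL}=g_M([e_I,e_J],e_L)$ we have $2\omega_{IJ}(e_L)=C_{LIJ}-C_{IJL}+C_{JLI}$. Suppose $\sigma=0$. Then $C_{ijp}=C_{ipq}=0$, the $\omega_{ij}$ restrict on $Z$ to the connection forms of $k$, the $\sT_{pq}$ vanish on lifts, and
\begin{gather*}
\sS_{ip}(v_j)=-\tfrac12x^{-2}\mathcal L_{e_p}(x^2k)(v_i,v_j),\qquad
\sS_{ip}(e_q)=-\sT_{pq}(v_i)=\tfrac12k([e_p,e_q],v_i),\\
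2\omega_{ij}(e_p)=k([e_p,v_i],v_j)-k([e_p,v_j],v_i).
\end{gather*}
For general $\sigma$ we have $C_{ipq}=x\,v_i(\sigma_{pq})+O(x^3)$, while $C_{pqi}$ changes by $O(x^3)$ and the other constants by $O(x^2)$. This proves all but the last assertion. For $p=0$ the last displayed formula reads $\omega_{ij}(\pa_r)=-\frac12dW^\flat(v_i,v_j)$ at $x=0$, and the left side vanishes because $\nabla^{M/B}$ is smooth.
\end{proof}

From now on we conjugate $\bbA$ by the square root of a ratio of densities, so that the measure on the collar is $dr$ times a measure on $\pa X$. When $\cK$ is a bundle, $\Pi$ denotes the orthogonal projection onto it.

\begin{lemma}\label{lem:normal}
Let $L_W=\nabla^E_W+\frac12\operatorname{div}W$. On the collar,
\[
\bbA\equiv x^{-1}\eth^V+c_0(\pa_r+L_W)+\bbA'\quad\text{modulo }x\Diff^1_b,
\]
where $\bbA'$ is a superconnection for $\pa M\to B$ that anticommutes with $c_0$. Its degree zero part is $\sum_{a\ge1}c_a\nabla^E_{e_a}$ plus a first order operator along $Z$. The operator $\eth^V$ anticommutes with all the $c_a$, and $\Pi L_W\Pi=0$.
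\end{lemma}

\begin{proof}
Insert \eqref{omega} into $\bbA=x^{-1}c_i\nabla_{v_i}+m^p\nabla_{e_p}$. Modulo $x\Diff^1_b$, the form $\sT$ contributes nothing and $\sS$ contributes
\[
\tfrac12\sS_{jp}(v_i)c_ic_jm^p=-\tfrac12\sS_{ip}(v_i)m^p .
\]
The term with $p=0$ is $\frac12(\operatorname{div}W-\dim Z)c_0$, and the change of measure removes the constant. At $x=0$ the forms $\bar\omega_{0q}$ vanish, and so do all connection forms evaluated on $\pa_r$. So $c_0$ occurs nowhere else. Likewise no $c_a$ occurs in $\eth^V$. Since $W^\flat$ is closed, $[\eth^V,c(W^\flat)]=-2L_W$, which gives $\Pi L_W\Pi=0$.
\end{proof}

\subsection{The boundary families and their eta forms}\label{sec:eta}
Fix a smooth function $\chi$ equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Perturbations that are absent are set equal to zero, and we drop them from the notation.

The {\bf horizontal superconnection} is $\bbB^H=\Pi\bbA'\Pi$, and $\eth^H$ is its degree zero part. Let $\bbB^H_t$ be its rescaling plus $t^{1/2}\chi(t)Q$. Then
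\[
\widehat\eta(\eth^H)=\frac1{2\sqrt\pi}\int_0^\infty\Str\big(c_0\dot\bbB^H_te^{-(\bbB^H_t)^2}\big)\,dt .
\]
The convergence of this integral will come out of the proof.

Locally over $D$ we have $E|_{\pa M}=\mathbb S\,\widehat\otimes\,E_Z$, where $\mathbb S$ is the spinor bundle of $\bbR\oplus TY$ for $h$ odd and of $TY$ for $h$ even. For operators on $E_Z$ along $Z$, set $\Str'T=\Str T$ in the first case and $\Str'T=\frac1{2\sqrt\pi}\Str(c_0T)$ in the second. In both cases
\begin{equation}\label{relstr}
(4\pi)^{-\frac{h+1}2}\Str_E(c_0\cdots c_hT)=\cst\Str'T .
\end{equation}
We move forms on the base to the left before taking traces or fiber integrals, and we orient $Y$ by $e_1,\dots,e_h$. Let $\bbB^V_\tau$ be the rescaled Bismut superconnection of $\phi$ and $E_Z$, plus $\tau^{1/2}\chi(\tau)A$. Then
\[
\widehat\eta(\eth^V)=\int_0^\infty\Str'\big(\dot\bbB^V_\tau e^{-(\bbB^V_\tau)^2}\big)\,d\tau .
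\]

To take account of $W$, consider the family $\bbR_r\times\pa M\to\bbR\times D$ with fiber metric $k_0$, in which $\pa_r$ lifts to $\pa_r+W$. As $W^\flat$ is closed, its vertical Levi-Civita connection is pulled back from $\pa M$. Its rescaled superconnection is $\bbB^V_\tau+dr\,(\pa_r+\Xi_\tau)$, where $\Xi_\tau$ is $L_W$ plus a curvature term of order zero. Put $\wt\bbB^V=d\tau\,\pa_\tau+\bbB^V_\tau$ and $\Theta=\Str'(\Xi e^{-(\wt\bbB^V)^2})$. Since $dr\wedge dr=0$, the usual transgression formula gives
\begin{equation}\label{Psi}
\Psi:=\Str'e^{-(\wt\bbB^V+dr(\pa_r+\Xi))^2}=\Str'e^{-(\wt\bbB^V)^2}+dr\wedge d\Theta .
\end{equation}
Neither of the limits of $\Psi$ in (F4) contains $dr$; for the second this is because $\Pi L_W\Pi=0$. Thus $d\Theta=O(\min(\tau,\tau^{-1})^{1/2})$. We define $-\widehat\eta^+$ as the integral of $\Psi$ along the curve $\tau=e^{2r}$, that is,
\begin{equation}\label{etaplus}
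\widehat\eta^+(\eth^V)=\widehat\eta(\eth^V)-\int_0^\infty d\big(\Theta|_{\{\tau\}\times D}\big)\frac{d\tau}{2\tau}.
\end{equation}
A limit of exact forms is exact, so $\widehat\eta^+-\widehat\eta$ is exact. It vanishes if $W=0$.

{\bf Remark.} In \cite{AR} the form $\widehat\eta^+$ is written with a tensor defined by parallel transport along $\pa_x$. We do not compare the two expressions term by term. Both in \cite[Lemma 4.4]{AR} and in Lemma \ref{lem:getzler} below, the second term of (iii) arises as the same quantity: the integral of the limit of the supertrace density as $t\to0$ with $t/x^2$ fixed.

\section{Fredholm perturbations and the resolvent of the superconnection}

We treat the three cases together, with the convention that $\Pi=0$ in case (i). We extend $x$ by $1$ outside the collar and put $\Pi^\perp=1-\Pi$.

\subsection{The a priori estimate}
Let $\kappa(x)$ be supported in the collar and equal to $1$ near the boundary. Define
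\begin{gather*}
\eth_t=\eth+\chi(t/x^2)\,\kappa x^{-1}A+\chi(t)(\kappa Q\Pi+F),\\
\bbA_t=t^{1/2}\eth_t+\bbA_{[1]}+t^{-1/2}\bbA_{[2]},\qquad \wt\bbA=dt\,\pa_t+\bbA_t .
\end{gather*}
Here $F$ is the compactly supported smoothing perturbation mentioned after the theorem. Note that $\eth_t=\eth_1$ for $t\ge1$.

We substitute $t=\eps^2s^2$ and regard $s\in(1,2)$ as a coordinate on the base $B'=B\times(1,2)$. If $\delta_\eps$ multiplies $j$-forms on $B'$ by $\eps^{-j}$, then
\[
\wt\bbA=\delta_\eps\bbD\delta_\eps^{-1},\qquad
\bbD=\eps\big(s\eth_t+ds\,\pa_s+\bbA_{[1]}+s^{-1}\bbA_{[2]}\big).
\]
In this section $\eps>0$ is bounded above and all constants are independent of it.

Let $\|\cdot\|$ be the $L^2$ norm on $X$, and let $\|\cdot\|_Z$ be the norm that also controls one derivative along $Z$. Let $\cD$ be the completion of $C_c^\infty$ in the norm
\[
\|f\|_\cD=\|f\|_{H^1_b}+\|x^{-1}\kappa\Pi^\perp f\|_Z,
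\]
and put $\|f\|_\eps=\|f\|+\eps\|f\|_\cD$.

\begin{lemma}\label{lem:apriori}
The operator $\eth_t$ is self-adjoint with domain $\cD$, and
\[
\|f\|_\eps\le C(\|f\|+\|\eps\eth_tf\|).
\]
\end{lemma}

\begin{proof}
The commutators of $\eth_t$ with cut-off functions of $r/j$ tend to zero as $j\to\infty$, so $\eth_t$ is essentially self-adjoint on $C_c^\infty$. It remains to prove the estimate. By interior ellipticity we may assume that $f$ is supported in $\{x\le x_1\}$, with $x_1$ small.

Put $u=\eps/x$ and $V=\eth^V+\chi(t/x^2)A$. Let $H$ be the symmetric part of $c_0\pa_r+\sum_{a\ge1}c_a\nabla^E_{e_a}$, with coefficients frozen at $x=0$. Since $\|f\|_Z\le\|\Pi^\perp f\|_Z+C\|f\|$, Lemma \ref{lem:normal} gives
\[
\|(\eps\eth_t-uV-\eps H)f\|\le Cx_1\|f\|_\eps+C\|f\| .
\]
The operator $V$ is elliptic along $Z$, and where $u\ge1$ it is invertible on the range of $\Pi^\perp$. Therefore
\begin{equation}\label{vert}
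\|u\Pi^\perp f\|_Z\le C(\|uVf\|+\|f\|).
\end{equation}
Integration by parts gives
\[
\|\eps\pa_rf\|^2+\sum_{a\ge1}\|\eps\nabla^E_{e_a}f\|^2\le\|\eps Hf\|^2+C\|f\|_\eps\|f\| .
\]
Since $V$ anticommutes with the $c_a$ and the $e_a$ are lifts, $[H,uV]=uT$ for a bounded family $T$ of first order operators along $Z$. Moreover $\Pi T\Pi=0$, because $V\Pi=\Pi V=0$. The cross term in $\|uVf+\eps Hf\|^2$ is thus at most $C\|u\Pi^\perp f\|_Z\|f\|$. Altogether
\[
\|f\|_\eps^2\le C\big(\|\eps\eth_tf\|^2+x_1^2\|f\|_\eps^2+\|f\|_\eps\|f\|\big),
\]
and the estimate follows.
\end{proof}

\subsection{The heat operator}\label{sec:heat}
Trivialize the family locally over $B$, compatibly with the collar and with $\phi$. Nearby projections are conjugate by a unitary close to the identity \cite{Kato}, and here its logarithm is even and smoothing along $Z$. Multiplying the logarithm by a cut-off equal to $1$ on the support of $\kappa$ and conjugating, we may assume that $\Pi$ and $\cD$ do not depend on $b$. Then $\bbD-\eps d$ and all its derivatives along $B'$ are uniformly bounded from $(\cD,\|\cdot\|_\eps)$ to $L^2$.

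The operators below have the form $T+T'd$, where $d$ is the differential of $B'$ and $T,T'$ are families of operators with forms as coefficients. Such operators form an algebra. A bound $O(\cdot)$ on a norm, or on the singular values $\sv_l$, always refers to $T$, $T'$ and each of their derivatives along $B'$. It is locally uniform on $B'$ and may grow polynomially in the spectral parameter $\lambda$.

Let $\Gamma$ be the boundary of the strip $|\operatorname{Im}\lambda|\le1$. Write $\bbD=\bbD_{[0]}+\bbD_+$, where $\bbD_+$ raises the form degree, and put $R_{[0]}=(\lambda-\bbD_{[0]})^{-1}$. Then
\[
R(\lambda)=(\lambda-\bbD)^{-1}=\sum_jR_{[0]}(\bbD_+R_{[0]})^j
\]
is a finite sum. By Lemma \ref{lem:apriori} it is $O(1)$ from $L^2$ to $(\cD,\|\cdot\|_\eps)$ for $\lambda\in\Gamma$. The {\bf heat operator} $K=e^{-\bbD^2}$ is
\begin{equation}\label{K}
K=\frac1{2\pi i}\int_\Gamma e^{-\lambda^2}R(\lambda)\,d\lambda
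=\frac1{2\pi i}\int_\Gamma\lambda e^{-\lambda^2}(\lambda^2-\bbD^2)^{-1}d\lambda .
\end{equation}
Indeed, with $e^{-\nu\lambda^2}$ in place of $e^{-\lambda^2}$ the integral gives the $L^2$ solution of the heat equation in $\nu$. The second expression shows that $K$ commutes with forms on $B'$. By interior regularity it has a smooth kernel.

Let $\rho=1+|r-r_0|$, modified to be constant on a fixed compact set $\{r\le r_1\}$ that supports $F$. All bounds are uniform in $r_0$. Put $N=4n$.

\begin{lemma}\label{lem:weights}
For every integer $j$, the operator $\rho^jR\rho^{-j}$ is $O(1)$ from $L^2$ to $(\cD,\|\cdot\|_\eps)$. The singular values $\sv_l$ of $\rho^{-N}K$ and $K\rho^{-N}$ are $O(\eps^{-N}l^{-2})$.
\end{lemma}

\begin{proof}
The operator $[\bbD,\rho]$ is bounded and commutes with $\rho$, so
\[
[\rho^j,R]=-jR[\bbD,\rho]\rho^{j-1}R .
\]
The first claim follows by induction on $|j|$, applied to $\min(\rho,L)$ with $L\to\infty$.

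The region $\rho\le L$ is covered by $O(L^{n+1})$ cubes of side $1/L$ for a cylindrical metric. By the Poincar\'e inequality, $\rho^{-1}:H^1_b\to L^2$ is within $O(1/L)$ of an operator of rank $O(L^{n+1})$. So its singular values are $O(l^{-1/2n})$. Now $\rho^{-N}R^N$ is a product of $N$ factors $\rho^{-1}(\rho^{-j}R\rho^j)$, each with singular values $O(\eps^{-1}l^{-1/2n})$, and similarly for $R^N\rho^{-N}$. Finally, the resolvent identity gives
\begin{equation}\label{factor}
K=R(2i)^N\frac1{2\pi i}\int_\Gamma(2i-\lambda)^Ne^{-\lambda^2}R(\lambda)\,d\lambda,
\end{equation}
where the two factors commute.
\end{proof}

From here on it is enough to estimate operator norms, since summing $\sv_l(T)\le\min(\|T\|,Ll^{-2})$ bounds the trace norm:
\begin{equation}\label{interp}
\|T\|_1\le2\sqrt{L\|T\|},\qquad L=\sup_l\,l^2\sv_l(T).
\end{equation}

\subsection{Comparison with the cylinder}
On sections of $\cK$ over $\bbR\times Y$ consider
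\[
\wt\bbA_\infty=t^{1/2}c_0\pa_r+\wt\bbB^H,\qquad \wt\bbB^H=dt\,\pa_t+\bbB^H_t .
\]
Define $\bbD_\infty$, $R_\infty$ and $K_\infty$ as before; Lemma \ref{lem:weights} holds for them with domain $H^1$. The three terms of
\[
\wt\bbA_\infty^2=-t\pa_r^2+\frac{dt}{2\sqrt t}c_0\pa_r+(\wt\bbB^H)^2
\]
commute, and the middle one is odd in $\pa_r$. Hence
\begin{equation}\label{diag}
\text{the kernel of }e^{-\wt\bbA_\infty^2}\text{ at }r=r'\text{ is }(4\pi t)^{-1/2}e^{-(\wt\bbB^H)^2}.
\end{equation}
An operator $T$ that supercommutes with some $c_a$ equals $-\frac12[c_a,c_aT]$ and so has zero supertrace. This applies to \eqref{diag} with $a=0$.

Let $\iota$ be multiplication by $\kappa$, followed by the inclusion of sections of $\cK$ among sections of $E$.

\begin{proposition}\label{prop:cyl}
Let $\varphi$ be a bounded function supported in $|r-r_0|\le1$, with $r_0\ge1$. Then for every $j$,
\[
\|\varphi(K-\iota K_\infty\iota^*)\|_1=O(\eps^{-N}r_0^{-j}).
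\]
In particular $K-\iota K_\infty\iota^*$ is of trace class.
\end{proposition}

\begin{proof}
We have $\Pi\eth^V=0$ and $\Pi L_W\Pi=0$. The operator $\Pi(c_0L_W+\bbA')\Pi^\perp$ is bounded, because $\Pi$ is smoothing along $Z$ and commutes with the $c_a$. By Lemma \ref{lem:normal} and the definition of $\cD$,
\begin{equation}\label{intertwine}
\iota^*\bbD-\bbD_\infty\iota^*=x\cE,\qquad 1-\iota\iota^*=x\cE',
\end{equation}
where $\cE$ and $\cE'$ are $O(1)$ from $\cD$ to $L^2$, with ranges supported in $r\ge0$. Therefore
\[
R-\iota R_\infty\iota^*=x\cE'R+\iota R_\infty x\cE R .
\]
By Lemma \ref{lem:weights} this stays $O(\eps^{-1})$ when multiplied on the left by any power of $r$. Integrate over $\Gamma$ and apply \eqref{interp}.
\end{proof}

Let $f_j=f(r-j)$, where $f$ is smooth, equal to $1$ near $-\infty$ and to $0$ near $+\infty$. We define supertraces on $X$ by
\[
\Str T=\lim_{j\to\infty}\Str(f_jT).
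\]
When the limit exists, Abel summation shows that it is the value of $\Str(x^zT)$ at $z=0$, which is the renormalization used in \cite{AR}. It exists for $K$, since $\Str(f_j\iota K_\infty\iota^*)=0$, and
\[
\Str K=\Str(K-\iota K_\infty\iota^*).
\]
We define forms $\Ch_t$ and $\gamma_t$ on $B$ by
\[
\delta_\eps\Str K=\Str e^{-\wt\bbA^2}=\Ch_t-dt\wedge\gamma_t,\qquad dt=2t\,\frac{ds}s .
\]

\subsection{The index bundle}

\begin{lemma}\label{lem:Fredholm}
The family $\eth_1:\cD\to L^2$ is Fredholm, and its index is the index bundle of \cite{AR}.
\end{lemma}

\begin{proof}
The operator $\eth_\infty=c_0\pa_r+\eth^H+Q$ is invertible, since its square is $-\pa_r^2+(\eth^H+Q)^2$. By \eqref{intertwine} and Rellich's lemma, $1-\iota\eth_\infty^{-1}\iota^*\eth_1$ is compact from $\cD$ to $L^2$. Together with Lemma \ref{lem:apriori}, this shows that the self-adjoint operator $\eth_1$ has closed range and finite-dimensional kernel.

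It remains to compare definitions. In \cite{AR} the perturbations are also smoothed in the remaining variables, using a Schwartz function $\vartheta$ with $\vartheta(0)=1$ and a small $\delta>0$. Up to compact operators, $Q$ is replaced by $\vartheta(-i\delta\pa_r)Q$. This tends to $Q$ in norm from $H^1$ to $L^2$, so the index is the same.

In case (i) the index in \cite{AR} is that of $x\eth+A^\delta:H^1_\phi\to L^2$. Here $H^1_\phi=x^{-1}\cD$, and $A^\delta$ has order $-\infty$ in the calculus of \cite{MM} and normal family $\vartheta(\delta\xi)A$. Our index is that of $\eth_1x$, which equals $x\eth+\kappa A$ up to a compact operator. Let $J_\delta$ be a Friedrichs mollifier at scale $\delta$ for the metric $x^{-2}g$, which has bounded geometry. Then $1-J_\delta=O(\delta)$ from $H^1_\phi$ to $L^2$, so we may replace $\kappa A$ by $\kappa AJ_\delta$, which has order $-\infty$ in the calculus. Its normal operator and that of $A^\delta$ are both within $O(\delta)$ of $A$ as maps $H^1\to L^2$ on $\bbR^{h+1}\times Z$. Since $(\eth^V+A+ic(\xi))^2=(\eth^V+A)^2+|\xi|^2$, the linear homotopy between the two perturbed operators has invertible normal operator. An elliptic operator with invertible normal operator is Fredholm \cite{MM}, so the indices agree.
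\end{proof}

For compact $B$ a suitable $F$ always exists (cf.\ \cite{MR}). Take a finite rank bundle of sections in $C_c^\infty(E^+)$ such that the orthogonal projection $P$ onto it is injective on the kernels of $\eth_1^+$, and add $-\eth_1^+P$ and its adjoint.

In case (i) we assume from now on that $G=G_0$ near the boundary, so that $\sigma=0$. This loses nothing. Linear interpolation of the dual metrics gives an exact family over $B\times[0,1]$ whose boundary data are constant in the parameter. The index and the eta form are unchanged, and $\AS$ changes by an exact form by Stokes' theorem.

\section{The heat operator at small time}

Fix $\varphi\in C_c^\infty(-1,1)$ with $\int\varphi=1$. For $x_0=e^{-r_0}$ set
\[
\Phi(x_0,\eps)=\delta_\eps\Str\big(\varphi(r-r_0)K\big).
\]
Apart from the contribution of a compact set, $\Str e^{-\wt\bbA^2}$ is the integral of $\Phi\,dr_0$ over a half-line. For small $\eps$ the perturbations $Q$ and $F$ are switched off.

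\subsection{Two expansions}

\begin{proposition}\label{prop:exp}
There are finite sums, over integers of either sign, such that
\begin{align}
\Phi(x_0,\eps)&=\sum_j\eps^j\alpha_j(x_0)+O(\eps)&&\text{for }x_0\ge\sqrt\eps,\label{outer}\\
\Phi(x_0,\eps)&=\sum_j\eps^j\beta_j(\eps/x_0)+O(\eps)&&\text{for }x_0\le2\sqrt\eps.\label{inner}
\end{align}
Each $\alpha_j$ is an integer power of $x_0$ times a function smooth up to $x_0=0$, and each $\beta_j$ is bounded on $[c,\infty)$ for every $c>0$.
\end{proposition}

\begin{proof}
Both expansions come from freezing coefficients at a center $(r',y',z')$ or $(r',y')$ in a fixed chart, with $r'-r_0$ fixed and bounded.

For \eqref{outer}, hold $x_0$ fixed and put
\[
w=\eps^{-1}\big(r-r',\,y-y',\,x_0(z-z')\big),\qquad \hbar=\eps/x_0,\qquad \cD_0=H^1(\bbR^n).
\]
The perturbation $A$ is switched off in the chart. We undo the conjugation of \S\ref{sec:heat}, which does not affect the bound $R=O(1)$ on $L^2$.

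For \eqref{inner}, hold $u_0=\eps/x_0$ fixed, leave $Z$ untouched, and put
\[
w=\eps^{-1}(r-r',\,y-y'),\qquad \hbar=\max(\eps,x_0).
\]
Conjugate as in \S\ref{sec:heat} to make $\Pi$ independent of $y$ in the chart. Let $\cD_0$ be the space of sections on $\bbR^{h+1}\times Z$ with norm $\|f\|+\|\pa_wf\|+\|u_0\Pi^\perp f\|_Z$.

In both cases $\hbar\le2\sqrt\eps$. Let $\widehat\bbD=\sum_{j\ge0}\eps^j\bbD_j$ be the Taylor series of $\bbD$ in $\eps$, and let $\rho=(1+|w|^2)^{1/2}$. Then $\eps^j\bbD_j$, and in the chart also the remainder after $j$ terms, have the form
\[
\hbar^j\rho^j\,O(1):\cD_0\to L^2 .
\]
In the first case this is Taylor's theorem. In the second case we use Lemma \ref{lem:normal}. The singular term and its derivatives have the form $u_0\Pi^\perp T\Pi^\perp$, with $T$ a bounded family of first order operators along $Z$. The other terms have smooth coefficients and are either of order one in $\pa_w$ or of the form $\eps T$, and $\eps\|f\|_Z\le C\hbar\|f\|_{\cD_0}$.

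The degree zero part of $\bbD_0$ is self-adjoint, with graph norm uniformly equivalent to the norm of $\cD_0$. In the first case it is elliptic with constant coefficients. In the second its square is $s^2(\Delta_w+u^2V^2)$, with $u$ and $V$ taken at the center, and \eqref{vert} applies. So the proof of Lemma \ref{lem:weights} applies to $\bbD_0$ and $\rho$. The Neumann series then defines
\[
(\lambda-\widehat\bbD)^{-1}=\sum_j\eps^jR_j,
\]
and $\rho^l\eps^jR_j\rho^{-l-j}$ is $O(\hbar^j)$ from $L^2$ to $\cD_0$ for all $l$. Let $\widehat K=\sum\eps^jK_j$ be given by \eqref{K}.

Take $\theta(w)\in C_c^\infty$ with integral $1$, and a fixed cut-off $\zeta$ to the chart that equals $1$ near the center. On the support of $d\zeta$ we have $\rho\ge c/\hbar$. Hence
\[
(\lambda-\bbD)\,\zeta\sum_{j<J}\eps^jR_j\theta=\theta+O(\hbar^J)
\]
on $L^2$. Apply the true resolvent $R$ and integrate over $\Gamma$ to get
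\[
K\theta-\zeta\sum_{j<J}\eps^jK_j\theta=O(\hbar^J).
\]
The left side has singular values $O(\eps^{-N}l^{-2})$. For $K\theta$ this is Lemma \ref{lem:weights}. For the other terms, \eqref{factor} holds for formal series, and each of its $N$ resolvent factors can be given a spare weight $\rho^{-1}$ because $\theta$ has compact support; note that $\|f\|_{\cD_0}\ge c\eps\|f\|_{H^1}$. By \eqref{interp}, the trace norm of the left side is $O(\eps^{-N}\hbar^{J/2})$.

Now split $\varphi$ by a partition of unity and expand the pieces in Taylor series. The integral of $\theta$ over the centers is the constant $\eps^nx_0^{-\dim Z}$, respectively $\eps^{h+1}$, and dividing by it recovers $\Str(\varphi K)$. This division and $\delta_\eps$ cost a power of $\eps$ independent of $J$, so the error is $O(\eps)$ for large $J$.

In the second case $\hbar=O(\eps)$ when $u_0\ge c$, which bounds the $\beta_j$. In the first case $x_0^j\bbD_j$ is smooth up to $x_0=0$. Treating $x_0$ as one more parameter, so is the trace class operator $x_0^jK_j\theta$.
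\end{proof}

\subsection{The rescaled operator}
The leading coefficients can be found at fixed $x_0$ or at fixed $u_0$. The next computation therefore concerns formal series and needs no estimates.

\begin{lemma}\label{lem:getzler}
We have $\alpha_j=\beta_j=0$ for $j<0$, and
\begin{align*}
\alpha_0(x_0)&=\frac1{(2\pi i)^{n/2}}\int_{M/B}\varphi(r-r_0)\widehat A(M/B)\Ch'(E),\\
\beta_0(u_0)&=\cst\int_{\bbR\times D/B}\varphi(r-r_0)\widehat A(D/B)\,\Psi,
\end{align*}
where $\Psi$ is pulled back by $\tau=t/x^2=s^2u_0^2e^{2(r-r_0)}$.
\end{lemma}

\begin{proof}
Consider first the $\beta_j$. Apart from the perturbation and the change of measure, $\bbD/\eps$ is the Bismut superconnection of the family $s^{-2}g$ over $B'$, to which \eqref{omega} applies as well. We use the notation of Section 1 for this family. Conjugation by a series of operators that commute with functions of $w$ does not change $\Str(\varphi\widehat K\theta)$, so we may undo the earlier conjugations. With $\mu^p=\eps m^p$ and $u=\eps/x$, Bismut's connection is
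\begin{equation}\label{nabla}
\nabla=d+\omega'+\tfrac14\omega_{ij}c_ic_j+\frac{\sS_{ip}c_i\mu^p}{2u}+\frac{\sT_{pq}\mu^p\mu^q}{4u^2}+\frac{\bar\omega_{pq}\mu^p\mu^q}{4\eps^2}.
\end{equation}

Let $\mathfrak G$ be the algebra of formal series in $\eps$ and the $\mu^p$ whose coefficients are operators on Schwartz sections over $\bbR^{h+1}\times Z$ that supercommute with the $c_a$ and contain no forms. Modulo $\eps\mathfrak G$ the $\mu^p$ anticommute, and we identify them with the coframe $e^p$ at the center.

Only the last term of \eqref{nabla} is singular, and it is Bismut's connection form for the fibers $\bbR\times Y$. Put it in radial gauge about the center. The gauge group is generated by the $m^pm^q$ and acts linearly on the span of the $\mu^p$, so the other terms change by $\eps\mathfrak G$. Make the coordinates $w$ orthonormal at the center. By (F2),
\[
\eps\nabla_{e_a}\equiv\pa_{w_a}+\tfrac14\Omega_{aa'}w_{a'}\pmod{\eps\mathfrak G},\qquad\Omega=0\oplus\Omega^{D/B}.
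\]

Let $\bbB$ be the Bismut superconnection of the fibration $\pi$ for the metric $g_0/t$, with $s$ included in the base. The last term of \eqref{nabla} vanishes on $v_i$. By Lemma \ref{lem:conn}, the remaining terms of $\nabla_{v_i}$ reduce modulo $\eps\mathfrak G$ to the connection \eqref{Bismut} for $\bbB$, plus $v_i(\sigma_{pq})e^pe^q/4u^2$. Conjugation by $\exp(\sigma_{pq}\mu^p\mu^q/4u^2)$ removes this extra term.

Now multiply (F1) by $\eps^2$. The vector $\eps^2\nabla^{M/B}_{e_\ell}e_\ell$ reduces to its analogue for the fibers of $\pi$, and so does $\eps^2\mathrm{scal}$. The twisting term reduces to
\[
\tfrac12u^2\Omega'(v_i,v_j)c_ic_j+u\,\Omega'(v_i,e_p)c_ie^p+\tfrac12\Omega'(e_p,e_q)e^pe^q,
\]
which is the twisting term for $\bbB$. Applying (F1) again, now to $\bbB$, we find that $\widehat\bbD^2\in\mathfrak G$ and
\begin{equation}\label{limit}
\widehat\bbD^2\equiv-\sum_a\big(\pa_{w_a}+\tfrac14\Omega_{aa'}w_{a'}\big)^2+\bbB^2\pmod{\eps\mathfrak G}.
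\end{equation}

In case (i) we add $A_\tau=\tau^{1/2}\chi(\tau)A$ to both superconnections. This adds
\[
A_\tau^2+[uc_i\nabla_{v_i},A_\tau]+\mu^p[\nabla_{e_p},A_\tau]
\]
to $\bbD^2$. The last term of \eqref{nabla} drops out of these brackets, because $A$ anticommutes with the $\mu^p$. As $\sigma=0$, what remains reduces to the same expression for $\bbB$. So \eqref{limit} still holds.

By \eqref{K} and the Neumann series, $\widehat K$ lies in $\mathfrak G$ and reduces to the product of the heat operators of the two commuting terms in \eqref{limit}. A monomial has zero supertrace unless it contains all of $\mu^0,\dots,\mu^h$. These supply a factor $\eps^{h+1}$, which cancels the division by $\eps^{h+1}$ in the integral over centers, while $\delta_\eps$ turns $\mu^\alpha$ into $db^\alpha$. Thus no negative powers of $\eps$ occur. Up to a closed scalar one-form, $\bbB$ is the pull-back of the superconnection in \eqref{Psi}. Now (F3) and \eqref{relstr} give the formula for $\beta_0$.

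The same computation at an interior point, with $Z$ a point and $M$ in place of $D^+$, gives the statement about the $\alpha_j$. This case is Bismut's local index theorem.
\end{proof}

Since the characteristic forms are smooth up to the boundary, $\alpha_0(x)=O(x)$. By (F4) and the decay of $d\Theta$, we have $\beta_0(u)=O(\min(u,u^{-1}))$.

\subsection{Matching}

\begin{proposition}\label{prop:small}
As $t\to0$ we have $t\,d\gamma_t=O(t^{1/4})$ and
\[
\Ch_t=\AS-\cst\int_{D/B}\widehat A(D/B)\,\widehat\eta^+(\eth^V)+O(t^{1/4}).
\]
\end{proposition}

\begin{proof}
For $j\ge1$ write $\alpha_j(x)=\sum_{l\le0}\alpha_{jl}x^l+O(x)$, where the sum is finite. If $u$ is small and $1\le\varsigma\le4$, both expansions hold at $x_0=\varsigma u$, $\eps=\varsigma u^2$. Therefore
\[
\sum_{j\ge1,\ l\le0}\alpha_{jl}\,\varsigma^{j+l}u^{2j+l}-\sum_{j\ge0}\varsigma^ju^{2j}\beta_j(u)=O(u).
\]
The left side is a Laurent polynomial in $\varsigma$ of bounded degree, so each of its coefficients is $O(u)$. If $2j+l\le0$ then $j+l<0$, and negative powers of $\varsigma$ occur only in the first sum. Hence $\alpha_{jl}=0$ for these indices. The first sum is then $O(u)$, and we conclude that
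\[
\alpha_j(x)=O(x^{1-2j}),\qquad \beta_j(u)=O(u^{1-2j})\quad\text{for }u\le1 .
\]
Inserting these bounds in \eqref{outer} and \eqref{inner} gives
\begin{align*}
\Phi&=\alpha_0(x_0)+O(\eps/x_0)&&\text{for }x_0\ge\sqrt\eps,\\
\Phi&=\beta_0(\eps/x_0)+O(x_0+\eps)&&\text{for }x_0\le\sqrt\eps .
\end{align*}
Over $r_0\le\eps^{-1/2}$ the errors integrate to $O(\sqrt\eps)$. Over $r_0\ge\eps^{-1/2}$ the integral of $\Phi$ is $O(\eps)$, by Proposition \ref{prop:cyl} with $j$ large. The omitted tails of $\alpha_0$ and $\beta_0$ are $O(\sqrt\eps)$. The compact part of $X$ is covered by the interior expansion, with $x_0=1$. Thus
\[
\Ch_t-2t\,\frac{ds}s\wedge\gamma_t=\AS+\cst\int_{\bbR\times D/B}\widehat A(D/B)\,\Psi+O(\sqrt\eps).
\]
Substitute $dr=\frac{d\tau}{2\tau}-\frac{ds}s$ in \eqref{Psi}. The part without $ds$ gives $-\widehat\eta^+$, by \eqref{etaplus}. The coefficient of $ds/s$ is a multiple of the fiber integral of $\widehat A(D/B)\wedge d\Theta$. This is closed, by Stokes' theorem and the decay of $d\Theta$.
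\end{proof}

\section{The $\fD$ index formulas}

\subsection{Variation of the Chern character}

\begin{lemma}\label{lem:dt}
We have
\[
\pa_t\Ch_t+d\gamma_t=-\frac1{2\sqrt\pi}\Str\big(c_0\dot\bbB^H_te^{-(\bbB^H_t)^2}\big).
\]
Moreover $\Str(\dot\bbA_te^{-\bbA_t^2})$ exists and differs from $\gamma_t$ by a closed form.
\end{lemma}

\begin{proof}
Since $f_j$ has compact support, the usual computation on closed fibers gives
\[
d\Str\big(f_je^{-\wt\bbA^2}\big)=\Str\big([\wt\bbA,f_j]e^{-\wt\bbA^2}\big),
\]
where $d$ is the differential of $B\times\bbR^+$. Here $[\wt\bbA,f_j]=f_j'\,(t^{1/2}c_0+O(x))$ and $\int f_j'=-1$. By Proposition \ref{prop:cyl} and \eqref{diag}, the right side tends to $-\frac1{2\sqrt\pi}\Str(c_0e^{-(\wt\bbB^H)^2})$. The $dt$ component is the first assertion.

For the second, fix $t$ and put $K_\nu=e^{-\nu\bbA_t^2}$. The estimates of Section 2 apply to $\sqrt\nu\bbA_t$, with $\eps=\sqrt\nu$. By Duhamel's formula, the difference in question is the limit of
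\[
\int_0^1\Str\big([f_j,K_\nu]\,\dot\bbA_tK_{1-\nu}\big)\,d\nu .
\]
Since $[f_j,R]=-R[\bbD,f_j]R$, the commutator $[f_j,K_\nu]$ stays bounded when multiplied by powers of $1+|r-j|$. One of $\nu$ and $1-\nu$ is at least $\frac14$ with room to spare, so we can split off a factor $K_{1/4}$. Lemma \ref{lem:weights} then bounds the integrand by $C(1-\nu)^{-1/2}$, uniformly in $j$.

For $0<\nu<1$ we replace the three factors by their models on the cylinder, from left to right. The errors tend to zero by Proposition \ref{prop:cyl} and by \eqref{intertwine}, which holds for $\dot\bbA_t$ as well. On the cylinder $K_\nu$ is the tensor product of $e^{\nu t\pa_r^2}$ and $e^{-\nu(\bbB^H_t)^2}$. So the limit is a linear combination, with coefficients depending only on $t$, of
\[
\Str\big(c_0e^{-(\bbB^H_t)^2}\big)\quad\text{and}\quad\Str\big(\dot\bbB^H_te^{-(\bbB^H_t)^2}\big).
\]
As $\bbB^H_t$ anticommutes with $c_0$, the first is closed and the second is zero.
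\end{proof}

\subsection{The limit at large time}

\begin{lemma}\label{lem:large}
As $t\to\infty$ we have $t\gamma_t=O(t^{-1/2})$ and
\[
\Ch_t=\Ch(\ker\eth_1,\nabla^{\Ind})+O(t^{-1/2}).
\]
\end{lemma}

\begin{proof}
For $\eps\ge1$ we have $\bbD=\eps\bbD'$, with $\bbD'$ independent of $\eps$. Thus
\[
K=\frac1{2\pi i}\int_\Gamma e^{-\eps^2\lambda^2}(\lambda-\bbD')^{-1}d\lambda .
\]
By Lemma \ref{lem:Fredholm} and the constant rank of the kernel, the nonzero spectrum of $\eth_1$ and the spectrum of $\eth_\infty$ stay away from $0$, locally on $B$. So we may replace $\Gamma$ by a small circle about $0$ together with the boundaries of two sectors $\pm\{|\arg(\lambda-c)|\le\pi/8\}$. The proof of Proposition \ref{prop:cyl} applies on the latter, and shows that they contribute $O(e^{-c'\eps^2})$ to $\Str K$.

Let $\bbP$ be the Riesz projection of $\bbD'$ for the circle. As in \eqref{K}, it is even and commutes with forms. Its degree zero part is the projection $P$ onto $\ker\eth_1$. The operator
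\[
U=P\bbP+(1-P)(1-\bbP)
\]
is $1$ plus terms of positive degree, and $U\bbP U^{-1}=P$. Hence $U\bbD'U^{-1}$ restricts to a superconnection $\bbD''$ on the finite rank bundle $\ker\eth_1$, and the circle contributes $\Str e^{-(\eps\bbD'')^2}$. Since $P\eth_1=\eth_1P=0$, the degree zero part of $\bbD''$ vanishes and its degree one part is $ds\,\pa_s+\nabla^{\Ind}$. Therefore
\[
\delta_\eps(\eps\bbD'')\delta_\eps^{-1}=ds\,\pa_s+\nabla^{\Ind}+O(\eps^{-1}),
\]
which proves both estimates.
\end{proof}

\begin{proof}[Proof of the theorem]
Integrate Lemma \ref{lem:dt} over $0<t<\infty$. By Proposition \ref{prop:small} and Lemma \ref{lem:large}, the left side converges with all derivatives on $B$. So the integral defining $\widehat\eta(\eth^H)$ converges, and
\begin{multline*}
\Ch(\ker\eth_1,\nabla^{\Ind})=\AS-\cst\int_{D/B}\widehat A(D/B)\,\widehat\eta^+(\eth^V)\\
-\widehat\eta(\eth^H)-\int_0^\infty d\Str\big(\dot\bbA_te^{-\bbA_t^2}\big)\,dt .
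\end{multline*}
For $A=0$ and $Q=0$ this is (iii). The last term and $\widehat\eta^+-\widehat\eta$ are exact, and $\ker\eth_1$ represents the index bundle by Lemma \ref{lem:Fredholm}. Passing to cohomology gives (ii). It also gives (i), where $\Pi=0$ and the horizontal term is absent.
\end{proof}

\subsection{The role of condition (E2)}\label{sec:example}
Let $B$ be a point and let $X$ be the product of a two-torus and a disc, with $Y$ the torus and $Z$ the circle. Take $E$ to be the spinor bundle, so that $\eth^V$ is invertible. For $\lambda\in\bbR$ consider, near the boundary,
\[
g=dr^2+|dy+x\,\mathsf N(z)dy|^2+x^2dz^2,\qquad
\mathsf N(z)=\lambda\begin{pmatrix}\cos z&\sin z\\ \sin z&-\cos z\end{pmatrix}.
\]
This metric satisfies (E1). In the coframe $e^0=dr$, $e^a=(dy+x\mathsf Ndy)^a$, $e^3=x\,dz$, its connection matrix $\omega$ is smooth up to the boundary. The only entries that survive on $\pa X$ are $\omega^a{}_3=-\omega^3{}_a=(\mathsf N'(z)dy)^a$, for $a=1,2$. So (E2) fails when $\lambda\ne0$. On $\pa X$ we find
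\[
\operatorname{tr}\big(\omega\wedge d\omega+\tfrac23\omega^3\big)=4\lambda^2\,dz\wedge dy^1\wedge dy^2 .
\]
By Stokes' theorem, $\AS$ is a constant plus a nonzero multiple of $\lambda^2$. The boundary fibration and its eta form do not depend on $\lambda$. Hence for most $\lambda$ the right side of the index formula is not an integer, and (E2) cannot be dropped.

\end{document}
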